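\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\RHom}{\mathbf{R}\Hom}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Spec}{\mathrm{Spec}}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
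\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}

\title[Descent of compact generation for t-structures]{Descent of compact generation for t-structures and the two Telescope Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that compact generation of a homotopically smashing t-structure in the derived category of a commutative ring $R$ can be tested on a wide class of covers. Besides the cover by stalks considered by Hrbek, Hu and Zhu, this class contains all pure ring maps and all finitely presented ring maps which are surjective on spectra. Both the Telescope Conjecture and its semistable version therefore descend along these maps. If $R$ has finite Krull dimension, each stalk may moreover be replaced by its quotient modulo any finitely generated proper ideal. The proofs rest on a criterion for compact generation in terms of residue fields. Finally, we construct a local domain which satisfies the Telescope Conjecture but not the semistable one.
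\end{abstract}
\maketitle

\section{Introduction}
The derived category $\Der(R)$ of a commutative ring $R$ satisfies the Telescope Conjecture (TC) if all of its smashing subcategories are generated by compact objects. This is true for noetherian rings by Neeman \cite{Ne} and false in general by Keller \cite{Ke}. Smashing subcategories are the stable instances of the homotopically smashing t-structures of Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili \cite{SSV}, and asking that all of the latter be compactly generated gives the Semistable Telescope Conjecture (STC). Hrbek and Nakamura \cite{HN} proved (STC) for noetherian rings. For rings of weak global dimension at most one, (TC) was characterized by Bazzoni and \v{S}\v{t}ov\'i\v{c}ek \cite{BS} and (STC) by Bazzoni and Hrbek \cite{BH}.

Our point of departure is the theorem of Hrbek, Hu and Zhu \cite[Proposition 3.13, Theorem 4.5]{HHZ}: compact generation of a homotopically smashing t-structure, and with it (TC) and (STC), can be tested over the localizations of $R$ at maximal ideals. In the stable case several other locality results are known. Balmer and Favi \cite{BF} treated Zariski covers, Antieau \cite{An} \'etale covers, and Hall and Rydh \cite[Theorem 7.1]{HR} faithfully flat covers of finite presentation. After \cite{HHZ}, Hrbek \cite[Theorem A]{Hr23} refined the stalk-locality of (TC) to a criterion on residue fields, and Aoki, Barthel, Chedalavada, Schlank and Stevenson \cite[Theorem E]{ABCSS} proved stalk-locality for all rigid $2$-rings. Liang \cite{Li} obtained a recollement principle, together with descent along atomic Hopf coverings and certain coverings by smashing localizations. These results are about smashing ideals, and they do not cover general homotopically smashing t-structures.

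The purpose of this paper is to extend the theorem of \cite{HHZ}, for stable and non-stable t-structures alike, to covers which need be neither flat nor finitely presented, and to show that the non-stable case does not reduce to the stable one. The main results are the following.

\begin{enumerate}
\item[(1)] In Theorem~\ref{thm_criterion} we prove that, over any commutative ring, a homotopically smashing t-structure is compactly generated if and only if its coaisle contains, along with any shift of a residue field, the same shift of its injective envelope. This extends the criterion of \cite{Hr23} to non-stable t-structures.

\item[(2)] In Theorem~\ref{thm_descent} we prove that compact generation can be tested on any \emph{telescopic cover}, so that (TC) and (STC) descend along such covers. Examples are jointly surjective families of flat algebras (in particular the cover used in \cite{HHZ}), pure ring maps, and finitely presented ring maps which are surjective on spectra. Together with Proposition~\ref{prop_ascent}, this shows that (STC) holds for $R$ if and only if it holds for $R/fR$ and $R[1/f]$. For $R$ of finite Krull dimension, (STC) holds if and only if it holds for all the rings $R_\pp/I(\pp)R_\pp$, where the finitely generated ideals $I(\pp)\subseteq\pp$ may be chosen at will (Corollary~\ref{cor_iff}).

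\item[(3)] In Theorem~\ref{thm_example} we construct a local domain for which (TC) holds and (STC) fails. As far as we know, the two properties had not been separated before for commutative rings.
\end{enumerate}

\textbf{Notation.} Rings and algebras are commutative, complexes are indexed cohomologically, and modules are viewed as complexes in degree zero. Restriction of scalars is left implicit. For a prime $\pp$ of $R$, we write $\kappa(\pp)$ for the residue field and $E(\pp)$ for its injective envelope over $R$.

\section{Preliminaries}
We fix a ring $R$ and collect the known results on which the paper depends. The conventions are those of \cite{HHZ}.

\subsection{t-structures}
A \emph{t-structure} in $\Der(R)$ is a pair $(\Ucal,\Vcal)$ of strictly full subcategories, the \emph{aisle} and the \emph{coaisle}, such that $\Hom(\Ucal,\Vcal)=0$, $\Ucal[1]\subseteq\Ucal$, $\Vcal[-1]\subseteq\Vcal$, and each object $X$ sits in a triangle $U\to X\to W\to U[1]$ with $U\in\Ucal$ and $W\in\Vcal$. Here $U\to X$ is the $\Ucal$-coreflection and $X\to W$ is the $\Vcal$-reflection of $X$. The two classes are each other's orthogonals, so both are closed under extensions and summands, and $\Vcal$ is closed under products. The t-structure is \emph{stable} if $\Vcal[1]=\Vcal$.

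\begin{lemma}\label{lem_known}\emph{(\cite[Proposition 2.2]{Hr20}, \cite[Corollary 2.7]{HN})}
Let $(\Ucal,\Vcal)$ be a t-structure in $\Der(R)$.
\begin{enumerate}
\item[(i)] If $X\in\Der^{\leq0}(R)$, then $X\Lotimes_R\Ucal\subseteq\Ucal$ and $\RHom_R(X,\Vcal)\subseteq\Vcal$.
\item[(ii)] Each object $\kappa(\pp)[-n]$ belongs either to $\Ucal$ or to $\Vcal$.
\end{enumerate}
\end{lemma}

\subsection{Homotopically smashing t-structures}
A t-structure is \emph{homotopically smashing} if its coaisle is closed under direct limits of complexes. A subcategory of $\Der(R)$ is \emph{definable} if it has the form $\{X\mid\Hom(\varphi,X)=0\ \forall\varphi\in\Phi\}$ for a set $\Phi$ of morphisms between compact objects.

\begin{theorem}\label{thm_def}\emph{(\cite{SS,AMV}, see \cite[Theorem 2.2]{HHZ})}
The coaisles of homotopically smashing t-structures in $\Der(R)$ are exactly the definable subcategories closed under extensions and $[-1]$.
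\end{theorem}

\begin{lemma}\label{lem_approx}
Let $\Vcal\subseteq\Der(R)$ be definable. Then $X\in\Vcal$ in each of the following cases:
\begin{enumerate}
\item[(i)] every morphism from a compact object to $X$ factors through an object of $\Vcal$;
\item[(ii)] for every $m$ there is a morphism, in either direction, between $X$ and an object of $\Vcal$ whose cone lies in $\Der^{\geq m}(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi\colon c\to d$ belong to $\Phi$. In case (i) it is clear that $\Hom(\varphi,X)=0$. In case (ii), the given morphism induces isomorphisms on $\Hom(c,-)$ and $\Hom(d,-)$ once $m$ is large.
\end{proof}

\subsection{Compactly generated t-structures}
A t-structure is \emph{compactly generated} if $\Vcal=\Scal^{\perp_0}=\{X\mid\Hom(\Scal,X)=0\}$ for a set $\Scal$ of compact objects. We say that \emph{(STC) holds for $R$} if every homotopically smashing t-structure in $\Der(R)$ is compactly generated, and that \emph{(TC) holds for $R$} if this is true of the stable ones.

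A \emph{Thomason set} is a union of closed sets $V(I)\subseteq\Spec(R)$ with $I$ finitely generated. A \emph{Thomason filtration} is a decreasing sequence $(X_n\mid n\in\Z)$ of Thomason sets. We write $K(I)$ for the Koszul complex on a finite generating set of $I$, placed in degrees $\leq0$.

\begin{theorem}\label{thm_class}\emph{(\cite[Theorem 5.1]{Hr20}, \cite[Lemma 3.6]{HHZ})}
Thomason filtrations $(X_n)$ correspond bijectively to compactly generated t-structures $(\Ucal,\Vcal)$ in $\Der(R)$, via
$$\Vcal=\{K(I)[-n]\mid V(I)\subseteq X_n,\ n\in\Z\}^{\perp_0}.$$
Every $U\in\Ucal$ satisfies $\Supp H^n(U)\subseteq X_n$ for all $n$. Conversely, every cohomologically bounded below complex with this property belongs to $\Ucal$.
\end{theorem}

\section{Residue fields and t-structures}
Throughout this section $(\Ucal,\Vcal)$ is a homotopically smashing t-structure in $\Der(R)$.

\subsection{Modules in the coaisle}
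\begin{definition}
For $n\in\Z$, let $\Ccal_n$ be the class of $R$-modules $M$ with $M[-n]\in\Vcal$. We say that $\Ccal_n$ \emph{absorbs} an $R$-algebra $A$ if every $A$-module belongs to $\Ccal_n$.
\end{definition}

Note that $\Ccal_n\subseteq\Ccal_{n+1}$, and that an algebra over an absorbed algebra is absorbed.

\begin{lemma}\label{lem_closure}
For each $n\in\Z$ the following hold.
\begin{enumerate}
\item[(i)] $\Ccal_n$ is closed under products, direct limits, extensions, kernels of epimorphisms and pure submodules. In particular, a non-zero $\kappa(\pp)$-vector space is in $\Ccal_n$ if and only if $\kappa(\pp)$ is.
\item[(ii)] $E(\pp)\in\Ccal_n$ if and only if $H^n(U)_\pp=0$ for all $U\in\Ucal$, if and only if $\Ccal_n$ absorbs $R_\pp$.
\item[(iii)] If $\Ccal_n$ absorbs $A_\nn$ for every maximal ideal $\nn$ of $A$, then it absorbs $A$.
\item[(iv)] If $\Ccal_n$ absorbs $A/(f_1,\dots,f_r)$ and each $A[1/f_i]$, then it absorbs $A$.
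\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: A pure exact sequence of modules is a direct limit of split ones, so it stays exact under $\Hom(c,-[-n])$ for compact $c$. Closure under pure submodules thus follows from Theorem~\ref{thm_def}. The rest is immediate from the closure properties of $\Vcal$.

$(ii)$: We have $\Hom(U,E(\pp)[-n])=\Hom_R(H^n(U),E(\pp))$, which vanishes exactly when $H^n(U)_\pp=0$. If this holds for all $U\in\Ucal$, then $U_\pp\in\Der^{<n}(R_\pp)$ for all $U\in\Ucal$, because $\Ucal[1]\subseteq\Ucal$. Hence $\Hom(U,M[-n])=\Hom(U_\pp,M[-n])=0$ for every $R_\pp$-module $M$. Finally, $E(\pp)$ is an $R_\pp$-module.

$(iii)$: An $A$-module $M$ is a pure submodule of $\prod_\nn M_\nn$.

$(iv)$: By induction we may assume $r=1$ and write $f=f_1$. Using extensions and direct limits, $\Ccal_n$ contains all $f$-power torsion $A$-modules. For any $A$-module $M$, the kernel and the cokernel of $M\to M[1/f]$ are of this kind. By $(i)$ the image of this map lies in $\Ccal_n$, and then so does $M$.
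\end{proof}

\subsection{Algebras in the aisle}
\begin{lemma}\label{lem_ring}
Let $A$ be an $R$-algebra, let $\eta\colon A[-n]\to W$ be the $\Vcal$-reflection, and let $u\in H^n(W)$ be the image of $1\in A$.
\begin{enumerate}
\item[(i)] If $A[-n]\in\Ucal$, then $M[-n]\in\Ucal$ for every $A$-module $M$.
\item[(ii)] If $r\in R$ and $ru=0$, then $r\eta=0$. In particular, $u=0$ implies $A[-n]\in\Ucal$.
\item[(iii)] If $A=\varinjlim A_\alpha$ is a direct limit of $R$-algebras and $A[-n]\in\Ucal$, then $A_\alpha[-n]\in\Ucal$ for some $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: The module $M$ is a retract of $M\Lotimes_RA$, so Lemma~\ref{lem_known}(i) applies.

$(ii)$: The cocone of $A\Lotimes_R\eta$ is in $\Ucal$ by Lemma~\ref{lem_known}(i). So the composite of the multiplication $A\Lotimes_RA[-n]\to A[-n]$ with $\eta$ equals $\mu\circ(A\Lotimes_R\eta)$ for some $\mu\colon A\Lotimes_RW\to W$. Regard $u$ as a morphism $R[-n]\to W$. Inserting the unit of $A$ into the second factor gives $\eta=\mu\circ(A\Lotimes_Ru)$, and the first claim follows. If $\eta=0$, then $A[-n]$ is a summand of its $\Ucal$-coreflection.

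$(iii)$: Represent the reflections by chain maps $A_\alpha[-n]\to W_\alpha$, and let $u_\alpha$ be the corresponding classes. The complex $W'=\varinjlim_\alpha\prod_{\beta\geq\alpha}W_\beta$ belongs to $\Vcal$. The maps $A_\alpha\to\prod_{\beta\geq\alpha}A_\beta$ induce a chain map $A[-n]\to W'$ which sends $1$ to the class of $(u_\beta)$ in $H^n(W')=\varinjlim_\alpha\prod_{\beta\geq\alpha}H^n(W_\beta)$. This map vanishes in $\Der(R)$. Hence $u_\beta=0$ for large $\beta$, and we apply $(ii)$.
\end{proof}

\begin{lemma}\label{lem_prime}
Let $J$ be an ideal with $(R/J)[-n]\notin\Ucal$. Then $\kappa(\pp)\in\Ccal_n$ for some prime $\pp\supseteq J$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_ring}(iii) and Zorn's Lemma, there is an ideal $\pp\supseteq J$ maximal with the property $(R/\pp)[-n]\notin\Ucal$. Put $A=R/\pp$. If $ab=0$ for non-zero $a,b\in A$, then $A$ is an extension of $A/aA$ by the $A/bA$-module $aA$, and Lemma~\ref{lem_ring}(i) gives the contradiction $A[-n]\in\Ucal$. So $\pp$ is prime.

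Let $\eta$, $W$ and $u$ be as in Lemma~\ref{lem_ring}. Suppose that $su=0$ for some $s\in R\setminus\pp$. Then $s\eta=0$, so $\eta$ factors through the cone of multiplication by $s$, which is $(A/sA)[-n]\in\Ucal$. This forces $\eta=0$, which is false. Therefore $u$ survives in $H^n(W)_\pp$, and $\eta_\pp\colon\kappa(\pp)[-n]\to W_\pp$ is non-zero. Now $W_\pp\in\Vcal$, as it is a direct limit of finite sums of copies of $W$. Thus $\kappa(\pp)[-n]\notin\Ucal$, and Lemma~\ref{lem_known}(ii) finishes the proof.
\end{proof}

\subsection{A criterion for compact generation}
Over noetherian rings, condition (ii) below always holds, and this is one of the steps of \cite{HN}. For stable t-structures the theorem is essentially due to Hrbek \cite{Hr23}, and our reduction to bounded below complexes is modelled on that case.

\begin{theorem}\label{thm_criterion}
The following are equivalent for a homotopically smashing t-structure $(\Ucal,\Vcal)$ in $\Der(R)$:
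\begin{enumerate}
\item[(i)] $(\Ucal,\Vcal)$ is compactly generated;
\item[(ii)] for all $\pp$ and $n$, if $\kappa(\pp)[-n]\in\Vcal$ then $E(\pp)[-n]\in\Vcal$;
\item[(iii)] for all $\pp$ and $n$, if $\kappa(\pp)\in\Ccal_n$ then $\Ccal_n$ absorbs $R_\pp$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of $(ii)$ and $(iii)$ is Lemma~\ref{lem_closure}(ii).

$(i)\Rightarrow(ii)$: Let $(X_n)$ be the associated Thomason filtration. If $\kappa(\pp)[-n]\in\Vcal$, then $\pp\notin X_n$ by Theorem~\ref{thm_class}. By the same theorem $H^n(U)_\pp=0$ for all $U\in\Ucal$, so Lemma~\ref{lem_closure}(ii) applies.

$(iii)\Rightarrow(i)$: Put $X_n=\{\pp\mid\kappa(\pp)\notin\Ccal_n\}$. These sets decrease with $n$, and by $(iii)$ they are closed under specialization. By Lemmas~\ref{lem_prime} and~\ref{lem_ring}(i), an ideal $J$ satisfies $V(J)\subseteq X_n$ if and only if $(R/J)[-n]\in\Ucal$. For $\pp\in X_n$, Lemma~\ref{lem_ring}(iii) therefore gives a finitely generated ideal $I\subseteq\pp$ with $V(I)\subseteq X_n$. So $(X_n)$ is a Thomason filtration. Let $(\Ucal',\Vcal')$ be its compactly generated t-structure. The cohomology of $K(I)$ consists of $R/I$-modules in degrees $\leq0$. Hence $K(I)[-n]\in\Ucal$ whenever $V(I)\subseteq X_n$, and so $\Vcal\subseteq\Vcal'$. We prove the other inclusion in two steps.

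First let $Y\in\Vcal'\cap\Der^{\geq a}(R)$. A non-zero $y\in H^a(Y)$ gives a non-zero morphism $(R/\Ann(y))[-a]\to Y$. By Theorem~\ref{thm_class} there is a prime $\pp\supseteq\Ann(y)$ outside $X_a$, and so some homomorphism $H^a(Y)\to E(\pp)$ does not kill $y$. Thus $H^a(Y)$ embeds into a product $E$ of modules $E(\pp)$ with $\pp\notin X_a$, and $E[-a]\in\Vcal$ by hypothesis. As $E$ is injective, the embedding comes from a morphism $Y\to E[-a]$. Its cocone $Y_1$ lies in $\Vcal'\cap\Der^{\geq a+1}(R)$. Iterating, we obtain morphisms $Y_j\to Y$ with $Y_j\in\Der^{\geq a+j}(R)$, whose cones are in $\Vcal$ by the octahedral axiom. Lemma~\ref{lem_approx}(ii) shows that $Y\in\Vcal$.

Now let $Y\in\Vcal'$ be arbitrary. Let $d$ be compact, say $d\in\Der^{\geq a}(R)$, and let $U\to d\to W\to U[1]$ be its triangle with respect to $(\Ucal',\Vcal')$. The morphism $U\to d$ factors through the soft truncation $\tau^{\geq a}U$, which belongs to $\Ucal'$ by Theorem~\ref{thm_class}. Since $U\to d$ is a coreflection, $U$ is a retract of $\tau^{\geq a}U$. So $W$ is bounded below, and $W\in\Vcal$ by the first step. Every morphism $d\to Y$ factors through $W$, whence $Y\in\Vcal$ by Lemma~\ref{lem_approx}(i).
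\end{proof}

\section{Descent of Telescope Conjecture}
Let $(\Ucal,\Vcal)$ be a homotopically smashing t-structure in $\Der(R)$ and let $S$ be an $R$-algebra. Put
$$\Vcal_S=\{Y\in\Der(S)\mid Y\in\Vcal\text{ as a complex of $R$-modules}\}.$$
If $\Vcal$ is defined by $\Phi$, then $\Vcal_S$ is defined by $\Phi\Lotimes_RS$. By Theorem~\ref{thm_def}, $\Vcal_S$ is the coaisle of a homotopically smashing t-structure $(\Ucal_S,\Vcal_S)$ in $\Der(S)$, which is stable if $(\Ucal,\Vcal)$ is. For $S=R_\mm$ it is the localized t-structure of \cite{HHZ}.

\subsection{Telescopic covers}
A ring map $A\to A'$ is \emph{pure} if $M\to M\otimes_AA'$ is injective for every $A$-module $M$, or equivalently for every finitely presented one.

\begin{definition}\label{def_cover}
Let $\{S_i\}$ be a family of $R$-algebras. For $\pp\in\Spec(R)$, let $\Lcal(\pp)$ be the family of local rings $(S_i)_\qq$, where $i$ is any index and $\qq$ is any prime of $S_i$ over $\pp$. We call $\{S_i\}$ a \emph{telescopic cover} of $R$ if one can choose finitely generated ideals $I(\pp)\subseteq\pp$, for $\pp\in\Spec(R)$, such that:
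\begin{enumerate}
\item[(C1)] the map $R_\pp/I(\pp)R_\pp\to\prod_{T\in\Lcal(\pp)}T/I(\pp)T$ is pure for every $\pp$;
\item[(C2)] there is no infinite chain of primes $\pp_0\supseteq\pp_1\supseteq\cdots$ with $I(\pp_j)\not\subseteq\pp_{j+1}$ for all $j$.
\end{enumerate}
\end{definition}

In a chain as in (C2), the primes are pairwise distinct and so are the ideals $I(\pp_j)$. Thus (C2) holds if $R$ has the descending chain condition on primes, and also if only finitely many ideals occur among the $I(\pp)$.

\begin{proposition}\label{prop_covers}
Each of the following is a telescopic cover of $R$:
\begin{enumerate}
\item[(i)] a family of flat algebras whose spectra jointly cover $\Spec(R)$;
\item[(ii)] a pure ring map $R\to S$;
\item[(iii)] a finitely presented algebra $S$ with $\Spec(S)\to\Spec(R)$ surjective;
\item[(iv)] the family $\{R_\pp/I(\pp)R_\pp\}_\pp$ for any finitely generated ideals $I(\pp)\subseteq\pp$, if $R$ has the descending chain condition on primes;
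\item[(v)] the family $\{R_\pp/\pp^jR_\pp\}_{\pp,\,j\geq1}$, if for every $\pp$ all finitely presented $R_\pp$-modules are $\pp$-adically separated.
\end{enumerate}
\end{proposition}
\begin{proof}
Case $(iv)$ is clear. In $(i)$, $(ii)$ and $(v)$ we take $I(\pp)=0$. Then (C1) says that each non-zero element $x$ of a finitely presented $R_\pp$-module $M$ survives in $M\otimes_RT$ for some $T\in\Lcal(\pp)$. This is the hypothesis in $(v)$, and it holds in $(i)$ because flat local maps are faithfully flat. In $(ii)$, the element $x\otimes1$ of $(M/\pp R_\pp x)\otimes_RS_\pp$ is non-zero and is killed by $\pp$. Any maximal ideal of $S_\pp$ containing its annihilator lies over $\pp$, and the localization at it is the required $T$.

$(iii)$: Write $S=R\otimes_{R_0}S_0$, where $R_0\subseteq R$ is a noetherian subring and $S_0$ is a finitely generated $R_0$-algebra. By generic freeness and noetherian induction, $\Spec(R_0)$ is a finite union of sets $V(\mathfrak a_j)\setminus V(f_j)$ such that $(S_0/\mathfrak a_jS_0)[1/f_j]$ is flat over $(R_0/\mathfrak a_j)[1/f_j]$. Given $\pp$, choose $j$ with $\pp\cap R_0$ in the $j$-th set and put $I(\pp)=\mathfrak a_jR$. There is a prime $\qq$ of $S$ over $\pp$, and $R_\pp/I(\pp)R_\pp\to S_\qq/I(\pp)S_\qq$ is flat and local. This gives (C1), and (C2) holds as finitely many ideals occur.
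\end{proof}

\subsection{Descent of compact generation}
We now come to the main result.

\begin{theorem}\label{thm_descent}
Let $\{S_i\}$ be a telescopic cover of a commutative ring $R$.
\begin{enumerate}
\item[(i)] A homotopically smashing t-structure $(\Ucal,\Vcal)$ in $\Der(R)$ is compactly generated if and only if $(\Ucal_{S_i},\Vcal_{S_i})$ is compactly generated for every $i$.
\item[(ii)] If (TC) holds for every $S_i$, then it holds for $R$.
\item[(iii)] If (STC) holds for every $S_i$, then it holds for $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to prove $(i)$. If $\Vcal=\Scal^{\perp_0}$, then $\Vcal_{S_i}=(\Scal\Lotimes_RS_i)^{\perp_0}$, which gives one implication. For the other, fix $n$ and put $\Ccal=\Ccal_n$ and $Z=\{\pp\mid\kappa(\pp)\in\Ccal\}$. By Theorem~\ref{thm_criterion} we must show that $\Ccal$ absorbs $R_\pp$ for all $\pp\in Z$.

\emph{Step 1: if $\pp\in Z$, then $\Ccal$ absorbs $R_\pp/I(\pp)R_\pp$.} The residue field of any $T\in\Lcal(\pp)$ is a $\kappa(\pp)$-vector space, so it lies in $\Ccal$. Theorem~\ref{thm_criterion}, applied over the relevant $S_i$, shows that $\Ccal$ absorbs $T$. By (C1), a finitely presented module $M$ over $R_\pp/I(\pp)R_\pp$ is a pure submodule of $\prod_T(M\otimes_RT)$, so $M\in\Ccal$. All other modules are direct limits of these.

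\emph{Step 2: $Z$ is closed under generization.} Let $(\qq_\alpha)$ be a chain in $Z$ with intersection $\qq$. The non-zero ring $\varinjlim_\alpha\prod_{\qq_\beta\subseteq\qq_\alpha}\kappa(\qq_\beta)$ belongs to $\Ccal$. It is killed by $\qq$, and the elements of $R\setminus\qq$ are invertible in it. Hence $\qq\in Z$.

Suppose that a prime $\pp\notin Z$ is contained in a member of $Z$. By Zorn's Lemma there is a minimal $\qq\in Z$ containing $\pp$. By Step 1 and minimality, $\qq$ is the only prime between $\pp$ and $\qq$ which contains $I(\qq)$. As $I(\qq)$ is finitely generated, Zorn's Lemma gives a prime $\rr$ maximal with $\pp\subseteq\rr\subsetneq\qq$. Then $B=(R/\rr)_\qq$ is a one-dimensional local domain. Choose a non-zero $f$ in its maximal ideal. Every non-zero element of $B$ divides a power of $f$, so that
$$B[1/f]=\kappa(\rr)\qquad\text{and}\qquad\textstyle\bigcap_jf^jB=0.$$
Each $B/f^jB$ is an $R_\qq$-module killed by a power of $I(\qq)$, so it lies in $\Ccal$ by Step 1. The completion $\widehat B=\varprojlim B/f^jB$ is the kernel of a surjective endomorphism of $\prod_jB/f^jB$. Hence $\widehat B\in\Ccal$, and then $\widehat B[1/f]\in\Ccal$. Since $B\subseteq\widehat B$, the module $\widehat B[1/f]$ is a non-zero $\kappa(\rr)$-vector space. So $\rr\in Z$, contrary to the minimality of $\qq$.

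\emph{Step 3.} Suppose that $\pp_0\in Z$ and that $R_{\pp_0}$ is not absorbed. By Step 1 and Lemma~\ref{lem_closure}(iv), there is $f\in I(\pp_0)$ such that $R_{\pp_0}[1/f]$ is not absorbed. By Lemma~\ref{lem_closure}(iii), there is a prime $\pp_1\subseteq\pp_0$ with $f\notin\pp_1$ such that $R_{\pp_1}$ is not absorbed. By Step 2 we have $\pp_1\in Z$. Repeating the argument produces a chain forbidden by (C2).
\end{proof}

\begin{remark}
Finite generation of the ideals $I(\pp)$ is necessary, and in Proposition~\ref{prop_covers}(iii) finite type would not suffice. Indeed, let $R$ be a non-discrete valuation domain of rank one, with fraction field $K$ and residue field $k$. Then $R\to K\times k$ is of finite type and surjective on spectra, but (TC) fails for $R$ \cite{Ke,BS}. We do not know whether (C2) can be omitted.
\end{remark}

The next corollary will be needed in Section~\ref{S:example}. For (TC), separation conditions of this kind were introduced in \cite{Hr23}.

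\begin{corollary}\label{cor_poly}
If for every $\pp$ all finitely presented $R_\pp$-modules are $\pp$-adically separated, then (STC) holds for $R$. This applies to any polynomial ring, in any set of variables, over a noetherian ring.
\end{corollary}
\begin{proof}
A local ring with nilpotent maximal ideal satisfies (STC) by Theorem~\ref{thm_criterion}, since its modules are finite extensions of vector spaces. The first claim follows from Proposition~\ref{prop_covers}(v) and Theorem~\ref{thm_descent}.

Let $R$ be a polynomial ring over a noetherian ring. Then $R_\pp$ is the direct limit of the corresponding localizations of the polynomial subrings in finitely many variables. A finitely presented $R_\pp$-module with a chosen element comes from a finitely generated module $N$ over one of these noetherian local rings $(O,\mm)$ and an element $y\in N$. By Krull's Intersection Theorem, it suffices to show that $y\otimes1\in\pp^j(N\otimes_OR_\pp)$ implies $y\in\mm^jN$. The first relation holds at a finite stage. By induction on the number of added variables, we may replace $R_\pp$ by $O'=O[x]_\qq$ with $\qq$ over $\mm$. If $\qq=\mm O[x]$, put $O''=O'$. Otherwise $\qq=(\mm,g)$ with $g$ monic, and we put $O''=O[x]/(g)$. In both cases $O''$ is a quotient of $O'$ which is faithfully flat over $O$ and has maximal ideal $\mm O''$. So $y$ vanishes in $(N/\mm^jN)\otimes_OO''$, and hence in $N/\mm^jN$.
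\end{proof}

\subsection{Quotients by finitely generated ideals}
The converse of Theorem~\ref{thm_descent}(iii) is false in general, since any non-zero algebra over a field is a telescopic cover. It does hold for localizations \cite[Lemma 4.4, Theorem 4.5]{HHZ} and for the following quotients.

\begin{proposition}\label{prop_ascent}
If (STC) holds for $R$ and $I$ is a finitely generated ideal, then (STC) holds for $B=R/I$.
\end{proposition}
\begin{proof}
Let $G=\RHom_R(B,-)\colon\Der(R)\to\Der(B)$. For $\pp\supseteq I$, the injective envelope of $\kappa(\pp)$ over $B$ is $GE(\pp)$. Let $(\Ucal',\Vcal')$ be a homotopically smashing t-structure in $\Der(B)$ with $\kappa(\pp)\in\Vcal'$. By Theorem~\ref{thm_criterion} and shifting, it suffices to prove that $GE(\pp)\in\Vcal'$. By Theorem~\ref{thm_def} we may intersect $\Vcal'$ with $\Der^{\geq0}(B)$, and so assume $\Vcal'\subseteq\Der^{\geq0}(B)$. We claim that $\Vcal=\{Y\in\Der(R)\mid GY\in\Vcal'\}$ is a homotopically smashing coaisle containing all objects of $\Vcal'$. Granting this, (STC) and Theorem~\ref{thm_criterion} give $E(\pp)\in\Vcal$, as required.

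\emph{$\Vcal$ is a coaisle.} Let $\Scal$ be the set of non-negative suspensions of the $\Ucal'$-coreflections of compact objects of $\Der(B)$. By Lemma~\ref{lem_approx}(i), $\Vcal'=\Scal^{\perp_0}$ in $\Der(B)$. By adjunction $\Vcal=\Scal^{\perp_0}$ in $\Der(R)$, and the orthogonal of a set closed under $[1]$ is a coaisle \cite[Proposition 3.2]{AJS}.

\emph{$\Vcal$ contains each $Y\in\Vcal'$.} Represent $Y$ by a complex of injective $B$-modules in degrees $\geq0$. Let $P\to B$ be a resolution by a commutative dg $R$-algebra with free components in degrees $\leq0$, and put $C=P\otimes_RB$. Under the equivalence $\Der(B)\simeq\Der(P)$ we have $GY=\Hom_R(P,Y)=\Hom_B(C,Y)$. On $H^{-i}(C)=\Tor^R_i(B,B)$ the actions of $H^0(P)=B$ and of the second factor $B$ agree, since both are induced by $R$. Hence the dg $P$-module $\Hom_B(\tau^{\geq-j}C,Y)$ is a finite extension of the objects $\RHom_B(\Tor_i^R(B,B),Y)[-i]$ for $0\leq i\leq j$. It lies in $\Vcal'$ by Lemma~\ref{lem_known}(i). Its map to $GY$ has cone in $\Der^{>j}(B)$, so $GY\in\Vcal'$ by Lemma~\ref{lem_approx}(ii).

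\emph{$\Vcal$ is closed under direct limits.} Let $Y=\varinjlim Y_\alpha$ with $Y_\alpha\in\Vcal$. Using a functorial resolution, we may assume that each $Y_\alpha$ is K-injective with injective components. Then the functor $\varinjlim\Hom_R(-,Y_\alpha)$ on complexes preserves quasi-isomorphisms and short exact sequences. Applying it to the soft truncations of $K=K(I)$, we see that $\Hom_R(K,Y)$ is a finite extension of the complexes of $B$-modules
$$\varinjlim\Hom_R(H^{-i}(K),Y_\alpha)[-i],\qquad i\geq0.$$
These lie in $\Vcal'$, because $\Hom_R(H^{-i}(K),Y_\alpha)\cong\RHom_B(H^{-i}(K),GY_\alpha)$. By the previous paragraph $\Hom_R(K,Y)\in\Vcal$, that is, $\RHom_B(B\otimes_RK,GY)\in\Vcal'$. As $B\otimes_RK$ has zero differential, $GY$ is a summand of this object. So $Y\in\Vcal$.
\end{proof}

\begin{corollary}\label{cor_iff}
Let $R$ be a commutative ring.
\begin{enumerate}
\item[(i)] For any $f\in R$, (STC) holds for $R$ if and only if it holds for $R/fR$ and $R[1/f]$.
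\item[(ii)] Assume that $R$ has the descending chain condition on primes, and choose a finitely generated ideal $I(\pp)\subseteq\pp$ for each prime $\pp$. Then (STC) holds for $R$ if and only if it holds for every $R_\pp/I(\pp)R_\pp$.
\end{enumerate}
\end{corollary}
\begin{proof}
The family in $(i)$ is a telescopic cover, with $I(\pp)=fR$ if $f\in\pp$ and $I(\pp)=0$ otherwise. The family in $(ii)$ is one by Proposition~\ref{prop_covers}(iv). Now combine Theorem~\ref{thm_descent} with Proposition~\ref{prop_ascent} and the fact that (STC) passes to localizations.
\end{proof}

In particular, if $\Spec(R)$ is a finite-dimensional noetherian space, we may take $\sqrt{I(\pp)}=\pp$. Then (STC) becomes a question about zero-dimensional local rings.

\subsection{Descent of $\otimes$-Telescope Conjecture for schemes}
For a quasi-compact and quasi-separated scheme, ($\otimes$TC) says that the smashing $\otimes$-ideals in the derived category of complexes with quasi-coherent cohomology are compactly generated. By \cite[Theorems 4.5 and 4.9]{HHZ}, it is equivalent to (TC) for the rings of all affine open subschemes.

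\begin{corollary}
Let $Y\to X$ be a surjective morphism of quasi-compact and quasi-separated schemes which is flat \emph{or} of finite presentation. If ($\otimes$TC) holds for $Y$, then it holds for $X$.
\end{corollary}
\begin{proof}
Cover the preimage of an affine open $\Spec(R)\subseteq X$ by finitely many affine opens, and let $S$ be the product of their rings. Then (TC) holds for $S$, and $R\to S$ is a telescopic cover by Proposition~\ref{prop_covers}(i) or (iii).
\end{proof}

\section{Stable versus Semistable Telescope Conjecture}\label{S:example}
In this section we show that (TC) does not imply (STC). The ring will be a subring of a polynomial ring $S$, chosen so that (TC) descends from $S$ while (STC) does not.

\subsection{Descent for stable t-structures}
\begin{proposition}\label{prop_stable}
Let $R\to S$ be a ring map such that:
\begin{enumerate}
\item[(a)] every inclusion of primes of $R$ is a finite composite of inclusions, each of which is contracted from an inclusion of primes of $S$;
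\item[(b)] there is an exact sequence of $R$-modules $0\to R\to C^0\to C^1\to\cdots$ in which each $C^j$ is the restriction of an $S$-module.
\end{enumerate}
If (TC) holds for $S$, then it holds for $R$.
\end{proposition}
\begin{proof}
Let $(\Ucal,\Vcal)$ be a stable homotopically smashing t-structure in $\Der(R)$. The class $\Ccal=\Ccal_n$ is independent of $n$. Put $Z=\{\pp\mid\kappa(\pp)\in\Ccal\}$. If a prime $\qq$ of $S$ lies over a point of $Z$, then $\Ccal$ absorbs $S_\qq$, by Theorem~\ref{thm_criterion} applied to $\Vcal_S$. In particular, all primes contained in $\qq$ lie over $Z$. By (a), $Z$ is closed under generization.

Let $\pp\in Z$. All primes of $S_\pp$ lie over $Z$, so $\Ccal$ absorbs $S_\pp$ by Lemma~\ref{lem_closure}(iii). Hence the complexes $C^0_\pp\to\cdots\to C^j_\pp$ lie in $\Vcal$, and Lemma~\ref{lem_approx}(ii) gives $R_\pp\in\Vcal$. As $\Vcal$ is triangulated and closed under coproducts, it contains $\Der(R_\pp)$. Now apply Theorem~\ref{thm_criterion}.
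\end{proof}

\subsection{A monomial ring}
We use infinite rank versions of two classical facts about monomial blow-ups of the plane: they have no higher cohomology, and $xy$ belongs to $(x^2,y^2)$ on the blow-up of the origin.

Fix a field $k$. Let $\Gamma$ be the $\Q$-vector space with basis $(v_q\mid q\in\Q)$. We order it by calling a non-zero vector positive if its last non-zero coefficient is positive. Thus $v_r>2v_q>0$ whenever $q<r$. Put $G=\Gamma\times\Gamma$ and write the monomials of the domain $k[G]$ as $x^\gamma y^\delta$. Let
$$P=\Gamma_{\geq0}\times\Gamma_{\geq0},\qquad A=k[P],$$
and let $\nn$ be the maximal ideal of $A$ spanned by the monomials other than $1$.

Enumerate $\Q$ as $q_1,q_2,\dots$ and put $z_i=(-v_{q_i},v_{q_i})\in G$. Let $L_i^+=\Q_{\geq0}z_i$, $L_i^-=\Q_{\leq0}z_i$ and $L_i^0=\Q z_i$. For a word $\varepsilon\in\{+,-,0\}^n$, consider the convex cone $P_\varepsilon=P+\sum_{i\leq n}L_i^{\varepsilon_i}$. We define $A$-algebras
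$$B_n=\prod_{\varepsilon\in\{+,-\}^n}k[P_\varepsilon],\qquad B=\varinjlim B_n,$$
where $k[P_\varepsilon]$ maps diagonally to $k[P_{\varepsilon+}]\times k[P_{\varepsilon-}]$.

\begin{lemma}\label{lem_toric}
The map $A\to B$ has the following properties.
\begin{enumerate}
\item[(i)] Every inclusion of primes of $A$ is contracted from an inclusion of primes of $B$.
\item[(ii)] There is an exact sequence of $A$-modules $0\to A\to B\to C^1\to C^2\to\cdots$ in which each $C^j$ is the restriction of a $B$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: A finite chain of primes of a domain is contracted from a chain of primes of a valuation overring \cite[Corollary 19.7]{Gi}. Let $O$ be such an overring for the given inclusion. The fraction field of $A$ contains $k[G]$, and the exponents of the monomials lying in $O$ form a convex cone in $G$. This cone contains $P$ and, for each $i$, one of $\pm z_i$. So there is an infinite sequence of signs with $k[P_{\varepsilon_1\cdots\varepsilon_n}]\subseteq O$ for all $n$, and therefore $A\to O$ factors through $B$.

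$(ii)$: For $\varepsilon\in\{+,-,0\}^n$ we have $P_{\varepsilon+}\cup P_{\varepsilon-}=P_{\varepsilon0}$. Also $P_{\varepsilon+}\cap P_{\varepsilon-}=P_\varepsilon$. Indeed, if $g=p+az_{n+1}=p'-bz_{n+1}$ with $p,p'\in P_\varepsilon$ and $a,b>0$, then $g=(bp+ap')/(a+b)$. So we have exact sequences
\begin{equation}\label{eq_mv}
0\to k[P_\varepsilon]\to k[P_{\varepsilon+}]\oplus k[P_{\varepsilon-}]\to k[P_{\varepsilon0}]\to0.
\end{equation}
Let $\Lambda$ be the complex $ke_+\oplus ke_-\to ke_0$, $e_\pm\mapsto\pm e_0$, in degrees $0$ and $1$. Replacing a sign by $0$ enlarges $P_\varepsilon$, so
$$C_n=\bigoplus_{\varepsilon\in\{+,-,0\}^n}k[P_\varepsilon]\otimes e_{\varepsilon_1}\otimes\cdots\otimes e_{\varepsilon_n}$$
is a subcomplex of $k[G]\otimes_k\Lambda^{\otimes n}$. Tensoring with the cycle $e_++e_-$ gives a chain map $C_n\to C_{n+1}$. Filtering both sides by the degree in the first $n$ factors $\Lambda$ and using \eqref{eq_mv}, we see that it is a quasi-isomorphism. Since $C_0=A$ and $C_n^0=B_n$, the complex $C=\varinjlim C_n$ is a resolution of $A$ with $C^0=B$. Finally, let $B_n$ act on the summand $k[P_\varepsilon]$ of $C_n^j$ through the factor obtained by replacing each $0$ in $\varepsilon$ by $+$. These actions are compatible with the transition maps, and so they make $C^j$ a $B$-module.
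\end{proof}

For rational numbers $q<r$, put $\bar J_r=(x^{v_r},y^{v_r})A$ and $\bar a_{qr}=(xy)^{v_r-v_q}\in\nn$.

\begin{lemma}\label{lem_monomial}
Let $q<r<s$.
\begin{enumerate}
\item[(i)] $\bar a_{qr}\bar a_{rs}=\bar a_{qs}$, $\bar a_{qr}\bar J_q\subseteq\bar J_r$, and $\bar a_{qr}\notin\bar J_rA_\nn$.
\item[(ii)] $\bar a_{qr}\in\bar J_rB$.
\item[(iii)] There are $\bar h,\bar\alpha,\bar\beta\in B$ with $x^{v_r}=\bar h\bar\alpha$ and $y^{v_r}=\bar h\bar\beta$, such that every $(\sigma,\tau)\in B^2$ with $\sigma x^{v_r}+\tau y^{v_r}=0$ is a multiple of $(\bar\beta,-\bar\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: The first two claims are clear. The ideal $\bar J_r$ is spanned by the monomials $x^\gamma y^\delta\in A$ with $\gamma\geq v_r$ or $\delta\geq v_r$. The monomial $\bar a_{qr}$ is not among them, but it occurs in $t\bar a_{qr}$ for every $t\in A\setminus\nn$.

$(ii)$: Let $r=q_i$ and $w=v_r/2-v_q>0$. Then
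$$\bar a_{qr}=x^{v_r}(y/x)^{v_r/2}(xy)^w=y^{v_r}(x/y)^{v_r/2}(xy)^w.$$
The first expression is available in the factors of $B_i$ with $\varepsilon_i=+$, and the second in those with $\varepsilon_i=-$.

$(iii)$: Define $(\bar h,\bar\alpha,\bar\beta)$ in $B_i$ as $(x^{v_r},1,(y/x)^{v_r})$ on the factors with $\varepsilon_i=+$, and as $(y^{v_r},(x/y)^{v_r},1)$ on the others. Then $\bar h$ is a non-zero-divisor in $B_n$ for all $n\geq i$, and hence in $B$. Moreover $\alpha'\bar\alpha+\beta'\bar\beta=1$ for some $\alpha',\beta'\in B$. The given relation implies $\sigma\bar\alpha+\tau\bar\beta=0$, and therefore $(\sigma,\tau)=(\sigma\beta'-\tau\alpha')(\bar\beta,-\bar\alpha)$.
\end{proof}

\subsection{The counterexample}
Choose a surjection of $k$-algebras $\pi\colon S\to B$, where $S$ is a polynomial ring over $k$. Put
$$R=\pi^{-1}(A),\qquad\mm=\pi^{-1}(\nn).$$
Then $R$ is a domain, and $\mm$ is a maximal ideal of $R$ with residue field $k$.

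\begin{lemma}\label{lem_tc}
(TC) holds for $R$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor_poly}, it suffices to verify the conditions of Proposition~\ref{prop_stable} for $R\subseteq S$. Lemma~\ref{lem_toric}(ii) gives an exact sequence $0\to R\to S\to C^1\to C^2\to\cdots$, which proves (b).

For (a), let $\kk=\ker\pi$, a common ideal of $R$ and $S$, and let $\pp_0\subseteq\pp_1$ be primes of $R$. If $\kk\subseteq\pp_0$, we use Lemma~\ref{lem_toric}(i). For $t\in\kk$ we have $R[1/t]=S[1/t]$, so the inclusion also lifts if $\kk\not\subseteq\pp_1$. There remains the case $\kk\not\subseteq\pp_0$, $\kk\subseteq\pp_1$. The same equality provides a prime $\qq_0$ of $S$ over $\pp_0$. Since $\kk\subseteq R$, we have $(\qq_0+\kk)\cap R=\pp_0+\kk\subseteq\pp_1$. So some prime $\qq\supseteq\qq_0+\kk$ of $S$ avoids $R\setminus\pp_1$. Now $\pp_0\subseteq\qq\cap R$ lifts by construction, and $\qq\cap R\subseteq\pp_1$ lifts by the first case.
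\end{proof}

We now lift the relations of Lemma~\ref{lem_monomial}(i) to $R$, the first of them only as a congruence.

\begin{lemma}\label{lem_lift}
There are finitely generated ideals $J_r$ of $R$ and elements $a_{qr}\in\mm$ such that for all rational $q<r<s$,
$$a_{qs}-a_{qr}a_{rs}\in J_s,\qquad a_{qr}J_q\subseteq J_r,\qquad a_{qr}\notin J_rR_\mm.$$
\end{lemma}
\begin{proof}
Fix $r$, lift the elements of Lemma~\ref{lem_monomial}(iii) to $h,\alpha,\beta\in S$, and put $f=h\alpha$ and $g=h\beta$. Then $f,g\in R$, and the ideal $J_r=(f,g)R$ satisfies $\pi(J_r)=\bar J_r$. We claim that
\begin{equation}\label{eq_key}
J_r=J_rS\cap\pi^{-1}(\bar J_r).
\end{equation}
Let $b=cf+dg$ with $c,d\in S$, and suppose that $\pi(b)=\bar cx^{v_r}+\bar dy^{v_r}$ with $\bar c,\bar d\in A$. By Lemma~\ref{lem_monomial}(iii) there is $\lambda\in S$ with
$$(\pi(c)-\bar c,\ \pi(d)-\bar d)=\pi(\lambda)(\bar\beta,-\bar\alpha).$$
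We have $b=(c-\lambda\beta)f+(d+\lambda\alpha)g$. The two coefficients map to $\bar c$ and $\bar d$, so they lie in $R$. This proves \eqref{eq_key}.

By Lemma~\ref{lem_monomial}(ii) we may choose $a_{qr}\in J_rS$ with $\pi(a_{qr})=\bar a_{qr}$, and then $a_{qr}\in\mm$. The element $a_{qs}-a_{qr}a_{rs}$ lies in $J_sS$ and maps to zero. The ideal $a_{qr}J_q$ lies in $J_rS$ and maps into $\bar J_r$. So the first two assertions follow from \eqref{eq_key}. The third follows by mapping to $A_\nn$.
\end{proof}

The last step uses the familiar principle that an idempotent ideal of morphisms defines a class closed under extensions; compare \cite{Ke,Kr,SS}. Here the morphisms are the maps $a_{qr}\colon R/J_q\to R/J_r$ of finitely presented modules.

\begin{theorem}\label{thm_example}
The local domain $R_\mm$ satisfies (TC) but not (STC).
\end{theorem}
\begin{proof}
(TC) holds for $R$ by Lemma~\ref{lem_tc}, and it passes to $R_\mm$ by \cite[Lemma 4.4]{HHZ}.

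For an $R_\mm$-module $N$, let $N[J]$ be the submodule of elements killed by the ideal $J$. Put
$$\Fcal=\{N\mid a_{qr}N[J_r]=0\text{ for all }q<r\}.$$
This class is closed under submodules and products. It is closed under direct limits because the ideals $J_r$ are finitely generated. To see that it is closed under extensions, let $N'\subseteq N$ with $N'$ and $N/N'$ in $\Fcal$. Let $q<s$ and $u\in N[J_s]$, and choose $r$ with $q<r<s$. Then $a_{rs}u\in N'$ since $N/N'\in\Fcal$, and $J_ra_{rs}u\subseteq J_su=0$. As $N'\in\Fcal$, we obtain $a_{qs}u=a_{qr}a_{rs}u=0$.

So $\Fcal$ is a torsion-free class closed under direct limits. The associated Happel--Reiten--Smal\o\ t-structure \cite{HRS} has the coaisle
$$\Vcal=\{Y\in\Der^{\geq0}(R_\mm)\mid H^0(Y)\in\Fcal\}.$$
It is homotopically smashing, and $\Ccal_0=\Fcal$. The residue field $k$ belongs to $\Fcal$ because $a_{qr}\in\mm$. But $R_\mm/J_rR_\mm\notin\Fcal$, because its generator is killed by $J_r$ and not by $a_{qr}$. By Theorem~\ref{thm_criterion}, this t-structure is not compactly generated.
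\end{proof}

\begin{remark}
The polynomial ring $S$ satisfies (STC) by Corollary~\ref{cor_poly}, while $R$ does not. So Proposition~\ref{prop_stable}, unlike Theorem~\ref{thm_descent}, is false for (STC).
\end{remark}

\end{document}
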